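\documentclass{amsart}

\title[Indicators of the Drinfeld double]{A direct computation of the indicators of the Drinfeld double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slot}{\,{?}\,}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
  Shimizu proved that the $n$-th indicator $\nu_n(H)$ of a finite-dimensional Hopf algebra is a cyclotomic integer and that the Drinfeld double satisfies $\nu_n(D(H)) = |\nu_n(H)|^2$. We give a short proof, over an arbitrary field, which uses no integrals, no cocycle deformations and no gauge invariance. The identity map of $D(H)$ is the convolution product of two commuting maps. This gives a closed formula for all Sweedler powers in $D(H)$, and the indicator is then found by two applications of $\Tr(AB) = \Tr(BA)$.
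\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over a field $k$, with antipode $S$, and let $P_m$ be the $m$-th convolution power of $\id_H$. The scalar
\begin{equation}
  \label{eq:def}
  \nu_n(H) = \Tr(S \circ P_{n-1})
\end{equation}
is the {\em $n$-th indicator} of Kashina, Montgomery and Ng \cite{KMN}. For a group algebra it counts the solutions of $g^n = 1$, and for a semisimple complex Hopf algebra it is the $n$-th Frobenius-Schur indicator of the regular representation \cite{KSZ}. It depends only on the monoidal category of $H$-modules \cite[Theorem~2.2]{KMN}, a property known as {\em gauge invariance}.

Our purpose is to simplify the proof of the following theorem of Shimizu \cite[\S3.2]{Sh}, whose last part settled a conjecture of \cite{KMN}.

\begin{theorem}
  \label{thm:main}
  Let $n \ge 1$ and $N = n \cdot \ord(S^2)$. There are $N$-th roots of unity $\omega_1, \dotsc, \omega_r$ in an algebraic closure of $k$ such that:
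  \begin{enumerate}
  \item $\nu_n(H) = \sum_i \omega_i$.
  \item $\nu_n(H^{\op}) = \nu_n(H^{\cop}) = \sum_i \omega_i^{-1}$.
  \item $\nu_n(D(H)) = \big( \sum_i \omega_i \big) \big( \sum_i \omega_i^{-1} \big)$.
  \end{enumerate}
\end{theorem}

For $k = \mathbb{C}$, these assertions read
\begin{equation*}
  \nu_n(H) \in \mathbb{Z}[e^{2\pi\sqrt{-1}/N}], \qquad
  \nu_n(H^{\op}) = \overline{\nu_n(H)}, \qquad
  \nu_n(D(H)) = |\nu_n(H)|^2.
\end{equation*}

Most of the machinery in the known proof goes into (3). By a theorem of Doi and Takeuchi \cite{DT}, $D(H)$ is a 2-cocycle deformation of $H^{*\cop} \otimes H$. Shimizu shows that $\nu_n$ is self-dual and multiplicative, passes to the dual, and applies gauge invariance. The proof of gauge invariance in \cite{KMN} in turn requires an induction on iterated twists, a lemma on twisted Sweedler powers, Radford's trace formula, and identities for integrals involving the distinguished grouplike element. Later work has put this invariance in wider settings. The pivotal cover \cite{Sh2} recovers it for Hopf algebras with the Chevalley property \cite{NN}, and it has been extended to the Kuperberg invariants of all framed lens spaces, again by means of integrals and iterated twists \cite{CNW}.

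We replace this chain of results by a calculation in $D(H)$ itself. The commutation relation of the double says that two particular maps $X: D(H) \to H^*$ and $Y: D(H) \to H$ satisfy
\begin{equation*}
  X \star Y = \id_{D(H)} = Y \star X
\end{equation*}
under convolution. So the $m$-th Sweedler power map of $D(H)$ is $X^{\star m} \star Y^{\star m}$, where the first factor is computed inside $H^*$ and the second inside $H$. We do not know of an earlier use of this factorization. The closest results we know are \cite[Lemma~2.5]{KMN}, which compares Sweedler powers before and after a twist and was applied to the exponent of the double in \cite{Li}, and the study of Sweedler powers in doubles of finite groups in \cite{LMS}.

The paper is arranged in the following way. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:integrality} proves (1) and (2). There the idea, to regard $\nu_n$ as the trace of a rotation, is that of \cite{KSZ} and \cite{Sh}, and we only shorten the presentation. Section~\ref{sec:double} contains the new argument and proves (3). Besides elementary Hopf algebra identities, these sections use only the two facts needed to state the theorem: the double exists, and $S$ has finite order. Section~\ref{sec:remarks} comments on positive characteristic and on $n \le 0$.

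\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations and conventions}

The antipode of $H$ has finite order \cite{Ra76}, and in particular it is bijective. We write $\Delta(h) = h_{(1)} \otimes h_{(2)}$, omitting the summation sign, and often use
\begin{equation}
  \label{eq:antipode}
  h_{(2)} S^{-1}(h_{(1)}) = \varepsilon(h) 1 = S^{-1}(h_{(2)}) h_{(1)}.
\end{equation}
For $f, g \in H^*$ we have $(f g)(x) = f(x_{(1)}) g(x_{(2)})$ and $f_{(1)}(x) f_{(2)}(y) = f(x y)$.

The convolution products of $H$ and of $H^{\op}$ on $\End_k(H)$ are
\begin{equation*}
  (F \star G)(h) = F(h_{(1)}) G(h_{(2)}), \qquad
  (F \star^{\op} G)(h) = G(h_{(2)}) F(h_{(1)}).
\end{equation*}
For $m \in \mathbb{Z}$, let $P_m$ and $Q_m$ be the $m$-th powers of $\id_H$ under $\star$ and $\star^{\op}$, respectively. Thus $P_{-1} = S$, $Q_{-1} = S^{-1}$, and
\begin{equation*}
  P_m(h) = h_{(1)} \dotsm h_{(m)}, \qquad Q_m(h) = h_{(m)} \dotsm h_{(1)} \qquad (m \ge 1).
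\end{equation*}
As in \cite{Sh}, we use \eqref{eq:def} for all $n \in \mathbb{Z}$. Both $H^{\op}$ and $H^{\cop}$ have antipode $S^{-1}$ and Sweedler power maps $Q_m$, so
\begin{equation}
  \label{eq:op}
  \nu_n(H^{\op}) = \nu_n(H^{\cop}) = \Tr(Q_{n-1} \circ S^{-1}).
\end{equation}

\subsection{The Drinfeld double}

A question mark indicates the argument of a linear form. For instance, $f(a \slot b) \in H^*$ is the form $x \mapsto f(a x b)$. The double $D = D(H)$ is the Hopf algebra on $H^* \otimes H$ which contains $H^{*\cop}$ and $H$ as Hopf subalgebras, with $f h = f \otimes h$ and
\begin{equation}
  \label{eq:double}
  h f = f \big( S^{-1}(h_{(3)}) \slot h_{(1)} \big) \, h_{(2)}
  \qquad (f \in H^*, \ h \in H);
\end{equation}
see \cite[\S IX.4]{Ka}. In particular, $\Delta_D(f h) = f_{(2)} h_{(1)} \otimes f_{(1)} h_{(2)}$. We write $S_D$ and $P^D_m$ for its antipode and its Sweedler power maps.

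\subsection{Partial traces}

Let $U$ and $W$ be finite-dimensional vector spaces, and let $\{ e_i \}$ and $\{ e^i \}$ be dual bases of $U$ and $U^*$. An operator $T$ on $U \otimes W$ has the same trace as its {\em partial trace} over $U$, which is the operator $w \mapsto \sum_i (e^i \otimes \id_W) T(e_i \otimes w)$ on $W$. The following two rules are immediate. In both, the objects indexed by $j$ depend on $w$ only.
\begin{enumerate}
\item[(T1)] If $T(x \otimes w) = \sum_j b_j \otimes A_j(x)$ with $b_j \in U$ and linear maps $A_j: U \to W$, then the partial trace sends $w$ to $\sum_j A_j(b_j)$.
\item[(T2)] If $U = H^*$ and $T(f \otimes w) = \sum_j (f \circ A_j) \otimes w_j$ with $A_j \in \End_k(H)$ and $w_j \in W$, then the partial trace sends $w$ to $\sum_j \Tr(A_j) w_j$.
\end{enumerate}

\section{Cyclotomic integrality}
\label{sec:integrality}

\begin{proposition}
  \label{prop:rotation}
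  Let $n \ge 1$ and $N = n \cdot \ord(S^2)$. There is an operator $E$ on $H^{\otimes (n-1)}$ such that
  \begin{equation*}
    E^N = \id, \qquad \Tr(E) = \nu_n(H), \qquad \Tr(E^{-1}) = \nu_n(H^{\op}).
  \end{equation*}
\end{proposition}
\begin{proof}
  For $n = 1$ both indicators equal $1$, and we take $E = \id_k$. Suppose that $m = n - 1 \ge 1$, and let $H$ act diagonally by left multiplication on $V = H^{\otimes m}$ and on $H^{\otimes n} = H \otimes V = V \otimes H$. For $a \in H$ and $v \in V$, put
  \begin{equation*}
    p(a \otimes v) = S(a) v, \qquad
    \rho(a \otimes v) = v \otimes S^2(a), \qquad
    E(v) = p(v \otimes 1).
  \end{equation*}
  The antipode axiom gives $p(b z) = \varepsilon(b) p(z)$ and $b v \otimes 1 = b_{(1)} \cdot (v \otimes S(b_{(2)}))$ for $b \in H$ and $z \in H^{\otimes n}$. Hence $E(b v) = p(v \otimes S(b))$, which for $b = S(a)$ says that $E p = p \rho$. Since $\rho^n = (S^2)^{\otimes n}$ and $p(1 \otimes v) = v$, it follows that $E^N = \id$ and $E^{-1}(v) = p \rho^{-1}(1 \otimes v)$. Explicitly,
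  \begin{align*}
    E(a_1 \otimes \dotsb \otimes a_m)
    & = s_{(1)} a_2 \otimes \dotsb \otimes s_{(m-1)} a_m \otimes s_{(m)},
    & s & = S(a_1), \\
    E^{-1}(a_1 \otimes \dotsb \otimes a_m)
    & = s'_{(1)} \otimes s'_{(2)} a_1 \otimes \dotsb \otimes s'_{(m)} a_{m-1},
    & s' & = S^{-1}(a_m).
  \end{align*}
  Take partial traces of $E$ over the factors $m, m-1, \dotsc, 2$ in turn. By (T1), this substitutes $s_{(m)}$ for $a_m$, then $s_{(m-1)} s_{(m)}$ for $a_{m-1}$, and so on. What remains is $a_1 \mapsto s_{(1)} \dotsm s_{(m)}$, so $\Tr(E) = \Tr(P_m \circ S) = \nu_n(H)$. Likewise, the partial traces of $E^{-1}$ over the factors $1, \dotsc, m-1$ leave $a_m \mapsto s'_{(m)} \dotsm s'_{(1)}$. This is $Q_m \circ S^{-1}$, whose trace is $\nu_n(H^{\op})$ by \eqref{eq:op}.
\end{proof}

\begin{remark}
  The operator $E$ and the evaluation of its trace occur in the proof of \cite[Lemma~3.2]{Sh}. The same formula defines the cyclic operator of Connes and Moscovici \cite{CM}, and describing it as a rotation on (co)invariants is a familiar device in Hopf-cyclic cohomology; see \cite{HKRS}.
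\end{remark}

\section{Indicators of the Drinfeld double}
\label{sec:double}

\subsection{Sweedler powers in the double}

For $F \in \End_k(H)$, define operators $X_F$ and $Y_F$ on $D$ by
\begin{equation*}
  X_F(f h) = f \big( F(h \slot) \big) \in H^*, \qquad
  Y_F(f h) = f \big( S^{-1}(F(h)_{(1)}) \big) \, F(h)_{(2)} \in H.
\end{equation*}
We abbreviate $X = X_{\id}$ and $Y = Y_{\id}$.

\begin{lemma}
  \label{lem:commute}
  In the convolution algebra $\End_k(D)$, we have:
  \begin{enumerate}
  \item $X \star Y = \id_D = Y \star X$.
  \item $X^{\star m} = X_{Q_m}$ and $Y^{\star m} = Y_{P_m}$ for all $m \in \mathbb{Z}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) By \eqref{eq:antipode} and \eqref{eq:double},
  \begin{align*}
    (X \star Y)(f h)
    & = X(f_{(2)} h_{(1)}) \, Y(f_{(1)} h_{(2)})
      = f \big( S^{-1}(h_{(2)}) h_{(1)} \slot \big) \, h_{(3)} = f h, \\
    (Y \star X)(f h)
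    & = Y(f_{(2)} h_{(1)}) \, X(f_{(1)} h_{(2)})
      = h_{(2)} \, f \big( h_{(3)} \slot S^{-1}(h_{(1)}) \big) \\
    & = f \big( h_{(5)} S^{-1}(h_{(4)}) \slot h_{(2)} S^{-1}(h_{(1)}) \big) \, h_{(3)} = f h.
  \end{align*}

  (2) The form $(X_F \star X_G)(f h) \in H^*$ sends $x \in H$ to
  \begin{equation*}
    f_{(2)} \big( F(h_{(1)} x_{(1)}) \big) \, f_{(1)} \big( G(h_{(2)} x_{(2)}) \big)
    = f \big( (F \star^{\op} G)(h x) \big).
  \end{equation*}
  With $a = F(h_{(1)})$ and $b = G(h_{(2)})$, we also have
  \begin{align*}
    (Y_F \star Y_G)(f h)
    & = f_{(2)} \big( S^{-1}(a_{(1)}) \big) \, f_{(1)} \big( S^{-1}(b_{(1)}) \big) \, a_{(2)} b_{(2)} \\
    & = f \big( S^{-1}((a b)_{(1)}) \big) \, (a b)_{(2)}.
  \end{align*}
  Thus $X_F \star X_G = X_{F \star^{\op} G}$ and $Y_F \star Y_G = Y_{F \star G}$. If $F$ is the convolution unit, then $X_F$ and $Y_F$ both send $f h$ to $f(1) \varepsilon(h) 1_D$. So $F \mapsto X_F$ and $F \mapsto Y_F$ are unital algebra maps, for $\star^{\op}$ and $\star$ respectively, and they preserve all integer powers of $\id_H$.
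\end{proof}

Since $X$ and $Y$ commute, $P^D_m = (X \star Y)^{\star m} = X_{Q_m} \star Y_{P_m}$. Evaluating at $f h$, we obtain:

\begin{proposition}
  \label{prop:powers}
  For all $m \in \mathbb{Z}$, $f \in H^*$ and $h \in H$,
  \begin{equation}
    \label{eq:powers}
    P^D_m(f h) = f \big( S^{-1}(u_{(1)}) \, Q_m(h_{(1)} \slot) \big) \, u_{(2)},
    \qquad \text{where } u = P_m(h_{(2)}).
  \end{equation}
\end{proposition}

The case $m = -1$ is the usual formula for the antipode,
\begin{equation}
  \label{eq:SD}
  S_D(f h) = f \big( h_{(3)} S^{-1}(h_{(1)} \slot) \big) \, S(h_{(2)}).
\end{equation}

\begin{example}
  Let $H$ be the group algebra of a finite group $\Gamma$, and let $\{ \delta_x \}$ be the basis dual to $\Gamma$. For $x, h \in \Gamma$, formula \eqref{eq:powers} says that $P^D_m(\delta_x h)$ is the sum of $\delta_g h^m$ over all $g \in \Gamma$ with $h^{-m} (h g)^m = x$.
\end{example}

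\subsection{Factorization of the indicators}

\begin{theorem}
  \label{thm:product}
  $\nu_n(D(H)) = \nu_n(H) \cdot \nu_n(H^{\op})$ for all $n \in \mathbb{Z}$.
\end{theorem}
\begin{proof}
  Put $m = n - 1$ and keep the notation $u = P_m(h_{(2)})$. Applying \eqref{eq:SD} to \eqref{eq:powers} gives
  \begin{equation*}
    S_D P^D_m(f h)
    = f \Big( S^{-1}(u_{(1)}) \, Q_m \big( h_{(1)} u_{(4)} S^{-1}(u_{(2)} \slot) \big) \Big) \, S(u_{(3)}).
  \end{equation*}
  We take the trace first over $H^*$ and then over $H$.

  {\bf Step 1} (Trace over $H^*$). Let $L_a$ be left multiplication by $a \in H$. The linear form in the last display is the composite of $f$ with
  \begin{equation*}
    L_{S^{-1}(u_{(1)})} \circ Q_m \circ L_{h_{(1)} u_{(4)}} \circ S^{-1} \circ L_{u_{(2)}}.
  \end{equation*}
  Under the trace we may move the last factor to the front, where it cancels the first by \eqref{eq:antipode}. By (T2), the partial trace of $S_D P^D_m$ over $H^*$ is therefore the operator
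  \begin{equation*}
    T(h) = t(h_{(1)} u_{(2)}) \, S(u_{(1)})
  \end{equation*}
  on $H$, where $t \in H^*$ is defined by $t(a) = \Tr(Q_m \circ L_a \circ S^{-1})$.

  {\bf Step 2} (Trace over $H$). For $\varphi \in H^*$, put $C_\varphi(h) = \varphi(h_{(1)}) h_{(2)}$. Since $t(h_{(1)} u_{(2)}) = t_{(1)}(h_{(1)}) \, t_{(2)}(u_{(2)})$ and $\Delta(S(u)) = S(u_{(2)}) \otimes S(u_{(1)})$, we have
  \begin{equation*}
    T = C_{t_{(2)} \circ S^{-1}} \circ S \circ P_m \circ C_{t_{(1)}}.
  \end{equation*}
  Once more we move the last factor to the front, and once more \eqref{eq:antipode} applies:
  \begin{equation*}
    C_{t_{(1)}} C_{t_{(2)} \circ S^{-1}}(h)
    = t \big( h_{(2)} S^{-1}(h_{(1)}) \big) \, h_{(3)} = t(1) h.
  \end{equation*}
  Hence $\nu_n(D) = \Tr(T) = t(1) \Tr(S \circ P_m)$. Finally, $t(1) = \nu_n(H^{\op})$ by \eqref{eq:op}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
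  Let $\omega_1, \dotsc, \omega_r$ be the eigenvalues, with algebraic multiplicity, of the operator $E$ of Proposition~\ref{prop:rotation}. They are $N$-th roots of unity. That proposition and \eqref{eq:op} give (1) and (2), and then Theorem~\ref{thm:product} gives (3).
\end{proof}

\section{Remarks}
\label{sec:remarks}

\subsection{Positive characteristic}

In \cite{Sh}, the conjugate of a sum of roots of unity is defined over any field by inverting each root. In positive characteristic the result can depend on the chosen expression: in $\mathbb{F}_7$, the element $2 = 1 + 1$ is itself a cube root of unity, with inverse $4$. This is why we have named the roots $\omega_i$ in Theorem~\ref{thm:main}. They are the eigenvalues that the proof in \cite{Sh} inverts, so the statement is the one established there. Theorem~\ref{thm:product} involves no conjugation.

\subsection{Indicators of non-positive degree}

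Shimizu extends his theorem to $n \le 0$ in \cite[\S3.4]{Sh}. Theorem~\ref{thm:product} already covers these $n$. For completeness we recall his reduction for parts (1) and (2), which does use integrals.

Choose a left integral $\Lambda \in H$ and a right integral $\lambda \in H^*$ with $\lambda(\Lambda) = 1$. Radford's formula \cite{Ra94} states that $\Tr(F) = \lambda(S(\Lambda_{(2)}) F(\Lambda_{(1)}))$ for all $F \in \End_k(H)$. It gives $\nu_n(H) = \lambda S P_n(\Lambda)$ for all $n \in \mathbb{Z}$, and in particular $\lambda S(\Lambda) = 1$. Applying it to $H^{\cop}$ with the pair $(\Lambda, \lambda S)$, we get $\nu_n(H^{\cop}) = \lambda Q_n(\Lambda)$. Left integrals are unique up to scalars, so $S^2(\Lambda) = c \Lambda$ with $c^{\ord(S^2)} = 1$. As $S P_{-n} = Q_n S^2$, we conclude that
\begin{equation*}
  \nu_{-n}(H) = c \, \nu_n(H^{\cop}) \qquad (n \in \mathbb{Z}).
\end{equation*}
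Using this for $n \ge 1$ and for $-n$, we see that Theorem~\ref{thm:main} holds for $\nu_{-n}$ with the $N$-th roots of unity $c \, \omega_i^{-1}$ in place of $\omega_i$.

For $n = 0$ we have $\nu_0(H) = \Tr(S^2)$ and $\nu_0(H^{\op}) = \Tr(S^{-2})$, so the three formulas hold with the eigenvalues of $S^2$. Moreover, by Maschke's theorem, $\nu_0(H) = \lambda(1) \varepsilon(\Lambda)$ vanishes unless $H$ is semisimple and cosemisimple, and in that case $S^2 = \id$ by \cite{LR,EG}. Thus $\nu_0(H)$ is either $0$ or $\dim_k(H)$.

\end{document}
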